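\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}
\title{Semi-classical resonances generated by degenerate critical points.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the resonances of $-h^2\Delta+V$ created by a critical point of $V$ whose leading Taylor term is a form $W$ of degree $k\geq 2$ with no other real critical point. The potential is only $C^\infty$, the dimension is arbitrary and $W$ may change sign. If this point is the whole trapped set, the resonances within $\mathcal{O}(h^{2k/(k+2)})$ of the critical value are given, with multiplicities, by the eigenvalues of a non-selfadjoint operator attached to $W$. Their counting function has the Weyl order whenever the Fresnel integral of $W$ is not zero, which is always the case in dimension at most 3.\medskip\\
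Keywords : Semi-classical analysis; Resonances; Degenerate critical points; Trace formula.
\end{abstract}

\section{Introduction.}
Let $P=-h^2\Delta+V$ on $\R^n$. The resonances of $P$ are the poles of the meromorphic continuation of its truncated resolvent. Those close to a real energy are governed, as $h\to0$, by the bounded classical trajectories at this energy. The simplest trapped set is one equilibrium, and the problem is to compute the resonances that it creates.

For a non-degenerate equilibrium the answer is classical. Briet, Combes and Duclos \cite{BCD} treated a maximum of $V$ and Sj\"ostrand \cite{Sj} a critical point of any signature, both for globally analytic potentials. The resonances at distance $\mathcal{O}(h)$ from the critical value are then given by a quadratic model. For a non-degenerate maximum, Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ} removed the global analyticity.

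Much less is known when the Hessian vanishes. Baklouti and Mnif \cite{BM} treated an absolute degenerate maximum by complex dilation; the model is then a rotated selfadjoint anharmonic oscillator. For problems which reduce to one variable, Christianson and Wunsch \cite{CW} and Christianson and Metcalfe \cite{CM} obtained resolvent estimates at degenerate maxima and at inflection points. Homogeneous critical points of a purely imaginary potential are studied by Arnaiz, Bony and Michel \cite{ABM}. We know of no description of the resonances of a degenerate saddle in several variables, such as the monkey saddle $x_1^3-3x_1x_2^2$, nor of a degenerate maximum of a general smooth potential. The purpose of this work is to give one.

There are three difficulties. The flow is not hyperbolic, so there are no stable and unstable manifold theorems on which to base a normal form. The potential is not analytic, so it cannot be dilated near the critical point. Finally, for a saddle the model is not a multiple of a selfadjoint operator, and it is not clear that it has any eigenvalue (see \cite{AH} for this kind of question).

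As in \cite{BFRZ}, we replace analyticity by propagation of singularities. We apply it on each dyadic annulus between the quantum scale $h^{2/(k+2)}$ and the scale 1. This shows that the solutions of both the true equation and the model equation are outgoing at every intermediate scale. Two outgoing waves are almost orthogonal for the \emph{bilinear} pairing, so Green's formula compares the two resolvents without any parametrix. The eigenvalues of the model are then counted by a semi-classical trace formula and Lidskii's theorem, a method used for non-linear eigenvalue problems by Helffer, Robert and Wang \cite{HRW}.

\section{Hypotheses and main result.}
We work in any dimension $n\geq1$ under the following conditions.\medskip\\
$(H_1)$ \textit{We have $V\in C_0^\infty(\R^n,\R)$ and $E_c=V(0)>0$.}\medskip\\
$(H_2)$ \textit{Near the origin $V(x)=E_c+W(x)+\mathcal{O}(|x|^{k+1})$, where $W$ is a homogeneous polynomial of degree $k\geq2$ with $\nabla W\neq0$ on $\R^n\setminus\{0\}$.}\medskip\\
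$(H_3)$ \textit{The only bounded trajectory of the Hamiltonian flow of $\xi^2+V$ at the energy $E_c$ is the fixed point $(0,0)$.}

\begin{remark}\label{example}
\rm Every $W$ as in $(H_2)$ occurs. Take $V=E_c+\chi(|x|/r)W(x)-g(|x|)$, with $r$ small, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty[$. Choose $g$ non-decreasing, zero near 0 and equal to $E_c$ near infinity, with $tg'>kg$ where $t\leq r$ and $g>0$, and with $tg'\geq Cr^k$ on $[r,2r]$ for a large $C$. On $\{V\leq E_c\}$ the virial $2(E_c-V)-x\cdot\nabla V$ is non-negative and vanishes only where $g=W=0$. Hence $x\cdot\xi$ increases strictly on non-constant trajectories of energy $E_c$, which gives $(H_3)$.
\end{remark}
\textbf{The model operator.} Fix smooth non-decreasing functions $\phi_0$ and $\chi_0$ on $[0,\infty[$. We ask that $\phi_0$ vanish exactly on $[0,1]$ and equal 1 on $[2,\infty[$, and that $\chi_0$ vanish on $[0,2]$ and equal 1 on $[3,\infty[$. For fixed $0<\delta\ll\theta\ll1$ put
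\begin{gather*}
w(x)=|x|^{2-k}\nabla W(x),\qquad
\gamma(x)=e^{i\theta\phi_0(|x|)}\big(x-i\delta\chi_0(|x|)w(x)\big),\\
\gamma_R(x)=R\gamma(x/R),\qquad \Gamma_R=\gamma_R(\R^n)\subset\mathbb{C}^n.
\end{gather*}
Let $H_R$ be the restriction to $\Gamma_R$ of the holomorphic operator $-\Delta+W$. We view it on $L^2(\R^n)$ through $\gamma_R$, with domain $\{u\in H^2 : |x|^ku\in L^2\}$. By Lemma \ref{model} below, for large $R$ its spectrum is discrete and independent of $R$. We denote it by $\Res(W)$, repeat each point $\mu$ according to its algebraic multiplicity $m(\mu)$, and set
\begin{equation*}
N_W(r)=\#\{\mu\in\Res(W) : |\mu|\leq r\},\qquad \kappa=\frac n2+\frac nk .
\end{equation*}

\begin{theorem}\label{main1}
Assume $(H_1)$ to $(H_3)$, and let $\Lambda>0$ be such that $\Res(W)$ does not meet the circle $|\mu|=\Lambda$. For small $h$, the resonances of $P$ in the disc $|z-E_c|<\Lambda h^{\frac{2k}{k+2}}$ are in bijection, with multiplicities, with the points $\mu\in\Res(W)$ such that $|\mu|<\Lambda$. They satisfy
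\begin{equation}
z_\mu(h)=E_c+h^{\frac{2k}{k+2}}\Big(\mu+\mathcal{O}\big(h^{\frac{2}{(k+2)m(\mu)}}\big)\Big).
\end{equation}
\end{theorem}
With Remark \ref{example}, this shows that $\Res(W)$ depends only on $W$ and lies in $\{\im\mu\leq0\}$. To count its points we use the Fresnel integral
\begin{equation}\label{fresnel}
\mathcal{F}(W)=\lim_{s\to0^+}\int_{\R^n}e^{-iW(x)-s|x|^2}dx .
\end{equation}

\begin{theorem}\label{main2}
Let $W$ be as in $(H_2)$. The limit (\ref{fresnel}) exists and :\\
(1) $N_W(r)=\mathcal{O}(r^\kappa)$ as $r\to\infty$.\\
(2) If $\mathcal{F}(W)\neq0$, then $N_W(r)\geq cr^\kappa$ for some $c>0$ and all large $r$.\\
(3) $\mathcal{F}(W)\neq0$ if $k\geq n$ or if $W$ has a constant sign. The same holds if, in suitable orthonormal coordinates, $W$ is a sum of such forms in separate groups of variables.
\end{theorem}
Part (3) covers all quadratic forms, all the forms $\sum\pm x_j^k$, and every $W$ when $n\leq3$.

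\begin{corollary}
Assume $(H_1)$ to $(H_3)$, and $n\leq3$ or more generally $\mathcal{F}(W)\neq0$. There are $c,C>0$ such that, for every large $r$ and $h<h_0(r)$, the number of resonances in $|z-E_c|\leq rh^{\frac{2k}{k+2}}$ lies between $cr^\kappa$ and $Cr^\kappa$.
\end{corollary}

\begin{remark}
\rm For $k\geq3$ these resonances have width $o(h)$. For $k=2$, Theorem \ref{main1} extends the leading order of the result of \cite{Sj} to smooth potentials, for every signature. Two points are not settled here. We prove no lower bound on $N_W$ when $\mathcal{F}(W)=0$, and we do not prove that $\im\mu<0$ when $W$ changes sign.
\end{remark}

\section{Complex scaling representation.}
Throughout, $\|\cdot\|$ is the norm of $L^2(\R^n)$, $B_\rho=\{|y|<\rho\}$ and
\begin{equation*}
\varepsilon=h^{\frac{2}{k+2}} .
\end{equation*}
The operator $(-h^2\Delta+W)|_{\Gamma_R}$ is similar, by a dilation, to $\varepsilon^kH_{R/\varepsilon}$. Its principal symbol is
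\begin{equation*}
p_R(x,\xi)=\zeta\cdot\zeta+W(\gamma_R(x)),\qquad \zeta={}^t\gamma_R'(x)^{-1}\xi .
\end{equation*}

\begin{lemma}\label{symbol}
The symbol $q=e^{-ik\theta\phi_0(|x|)}p_1$ satisfies $\im q\leq0$, with strict inequality if $|x|>1$ and $\xi\neq0$. Moreover
\begin{equation}\label{coercive}
\im q\leq-c\big(|\xi|^2+\chi_0(|x|)|x|^k\big)\quad\text{for }|x|\geq2,
\end{equation}
and $|p_R-i|\geq c(1+|\xi|^2+|x|^k)$ uniformly for $0<R\leq1$.
\end{lemma}
\textit{Proof.} For $|x|\leq2$ write $\phi=\theta\phi_0$ and split $\xi$ into its radial and angular parts. Then
\begin{equation*}
q=e^{-i(k+2)\phi}\Big(|\xi_\perp|^2+\frac{\xi_\parallel^2}{(1+i|x|\phi')^2}\Big)+W(x).
\end{equation*}
For small $\theta$, the argument of the first term is in $[-\pi/2,-(k+2)\phi]$. For $|x|\geq2$,
\begin{equation*}
q=e^{-i(k+2)\theta}|\xi|^2(1+\mathcal{O}(\delta))+W(x-i\delta\chi_0w).
\end{equation*}
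The imaginary part of the last term is $-\delta\chi_0|x|^{2-k}|\nabla W|^2+\mathcal{O}(\delta^3\chi_0^3|x|^k)$, which gives (\ref{coercive}). Finally $p_R(x,\xi)=R^kp_1(x/R,R^{-k/2}\xi)$ has its argument in $[-\pi,k\theta]$, and $|p_R|\geq c(|\xi|^2+|x|^k)-C$. \hfill$\blacksquare$\medskip

We use the deformation lemma of Sj\"ostrand and Zworski \cite[Lemma 3.1]{SZ} in the following form. Consider a smooth family of totally real embeddings of an open set of $\R^n$ into $\mathbb{C}^n$, which is constant outside a compact subset. Let $Q$ be a differential operator with entire coefficients, elliptic on each of these contours. Then a solution of $Qu=0$ on one contour continues holomorphically to a solution on each of the others, and is unchanged outside the compact subset.

\begin{lemma}\label{model}
For large $R$, the operator $H_R$ has compact resolvent and is symmetric for the bilinear form $\int_{\Gamma_R}uv\,dz$. Its eigenvalues and their multiplicities do not depend on $R$, and $N_W(r)=\mathcal{O}(r^\kappa)$. If $K$ is a bounded operator on $L^2(B_\rho)$ and $f\in L^2(B_\rho)$, the solutions of $(H_R+K-\mu)u=f$ for different large $R>\rho$ correspond bijectively and agree on $B_\rho$.
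\end{lemma}
\textit{Proof.} By Lemma \ref{symbol}, $(-h^2\Delta+W)|_{\Gamma_1}-i$ is elliptic for the order function $1+|\xi|^2+|x|^k$, hence invertible for small $h$ \cite[Ch. 8]{DS}. So $H_R-iR^k$ is invertible for large $R$. The singular values of its inverse are bounded by a constant times those of $(1-\Delta+|x|^k)^{-1}$, which are $\mathcal{O}(j^{-1/\kappa})$. Weyl's inequality then gives the bound on $N_W$. The symmetry is Stokes' formula.

Since $w$ is homogeneous of degree 1, two contours $\Gamma_R$ and $\Gamma_{R'}$ agree outside a compact set. They also agree in the ball of radius $\min(R,R')$. The remaining statements follow from the deformation lemma, applied to $(-\Delta+W-\mu)^l$, $l\geq1$, on $\R^n$, and to $-\Delta+W-\mu$ on $\{|y|>\rho\}$. \hfill$\blacksquare$\medskip

Let $\supp V\subset B_L$, and let $P_\theta$ be the restriction of $P$ to the contour $x\mapsto e^{i\theta\phi_0(|x|/L)}x$. For $z$ near $E_c$, the operator $P_\theta-z:H^2\to L^2$ is Fredholm of index 0. The resonances near $E_c$ are the eigenvalues of $P_\theta$, with the same multiplicities (\cite{SZ}, \cite[\S4.5]{DZ}).

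From now on $\mathcal{P}$ stands for either of the two operators
\begin{equation}\label{two}
P_\theta-E_c\qquad\text{and}\qquad(-h^2\Delta+W)|_{\Gamma_1}.
\end{equation}
Near the origin $\mathcal{P}=-h^2\Delta+U$, with $U=W+\mathcal{O}(|x|^{k+1})$. Let $q$ be the principal symbol of $\mathcal{P}$ in the first case, and the symbol of Lemma \ref{symbol} in the second. In both cases $\im q\leq0$ and $q$ is elliptic outside a compact subset of $T^*\R^n$. In particular $\mathcal{C}=q^{-1}(0)$ is compact.\medskip\\
\textbf{Propagation of singularities.} We recall the standard estimate \cite[Theorems E.33 and E.47]{DZ}. Let $Q$ be a semi-classical differential operator of order 2 with principal symbol $q$, elliptic for large $|\xi|$, with $\im q\leq0$. Let $A,B$ be compactly supported $h$-pseudo-differential operators of order 0, and let $\chi\in C_0^\infty$ equal 1 near their supports. Assume that from each point of $\mathrm{WF}_h(A)\cap\{q=0\}$ the backward trajectory of $H_{\re q}$ reaches the elliptic set of $B$ or the set $\{q\neq0\}$, while staying over the interior of $\{\chi=1\}$. Then for every $N$
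\begin{equation}\label{PS}
\|Au\|\leq C\|Bu\|+Ch^{-1}\|\chi Qu\|+C_Nh^N\|\chi u\|,
\end{equation}
with $C$ independent of $N$. One may replace $B$ by several operators. The constants are uniform when the principal symbols range over a compact family and the terms of order $h$ stay bounded. Since $\varepsilon^k\leq h$, this applies to $\mathcal{P}-\varepsilon^k\mu$ for bounded $\mu$, after multiplication by $e^{-ik\theta\phi_0}$ in the second case of (\ref{two}).

\section{Classical dynamics near the fixed point.}
On the energy surface $\{\eta^2+W(y)=0\}$ of the model, Euler's identity gives
\begin{equation}\label{virial}
\frac{d}{dt}|y|^2=4\,y\cdot\eta,\qquad\frac{d}{dt}(y\cdot\eta)=(k+2)|\eta|^2 .
\end{equation}
Off the origin we have $\dot\eta=-\nabla W\neq0$, so $\eta$ vanishes only at isolated times. Hence $y\cdot\eta$ is strictly increasing and $|y|^2$ is strictly convex along the flow. In particular, the limit set of a bounded half-trajectory is the origin.

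\begin{lemma}\label{trapped}
For both operators (\ref{two}), the only complete trajectory of $H_{\re q}$ contained in $\mathcal{C}$ is $(0,0)$. A backward half-trajectory contained in $\mathcal{C}$ tends to $(0,0)$.
\end{lemma}
\textit{Proof.} For $P_\theta-E_c$ we have $\mathcal{C}\subset\{|x|\leq L\}$, and the first assertion is $(H_3)$. For the model, Lemma \ref{symbol} shows that a point of $\mathcal{C}$ with $|x|>1$ has $\xi=0$ and $\chi_0(|x|)=0$. There $\dot\xi=-\nabla W\neq0$, so its trajectory leaves $\mathcal{C}$ at once. A complete trajectory in $\mathcal{C}$ thus stays in $|x|\leq1$. It tends to the origin at both ends, and is constant by (\ref{virial}). The second assertion follows since limit sets are invariant. \hfill$\blacksquare$\medskip

To look at the scale $\sigma>0$ we put $(x,\xi)=(\sigma y,\sigma^{k/2}\eta)$. This changes $\xi^2+U(x)$ into $\sigma^kp^\sigma$, where
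\begin{equation*}
p^\sigma(y,\eta)=\eta^2+U_\sigma(y),\qquad U_\sigma(y)=\sigma^{-k}U(\sigma y).
\end{equation*}
On $|y|\leq8$, the function $U_\sigma$ depends smoothly on small $\sigma\geq0$, and $U_0=W$. The incoming set is
\begin{equation*}
\mathcal{I}_\sigma=\{p^\sigma=0,\ 1/2\leq|y|\leq2,\ y\cdot\eta\leq0\}.
\end{equation*}

\begin{lemma}\label{annulus}
There are $s_0>0$ and a real $\alpha\in C_0^\infty(\{2/5<|y|<5/2\}\times\R^n)$ such that, for $0\leq\sigma\leq s_0$ :\\
(a) From a point of $\{p^\sigma=0\}$ with $2/5\leq|y|\leq5/2$, the backward trajectory reaches $|y|=1/3$ or $|y|=3$ in a bounded time. If it reaches $|y|=3$ first, then $y\cdot\eta<0$ at that time.\\
(b) If the starting point lies in $\supp\alpha$, it reaches $|y|=3$ first.\\
(c) $\alpha=1$ near $\mathcal{I}_\sigma$.
\end{lemma}
\textit{Proof.} Let $\sigma=0$. Every backward trajectory leaves $\{1/4\leq|y|\leq4\}$, and by compactness it does so within a fixed time $T$. Suppose that it starts in $|y|\leq5/2$ and has $|y|\geq11/4$ at a time in $[-T,0]$. The convexity of $|y|^2$ then gives $y\cdot\eta\leq-c<0$ at that time. If it starts in $\mathcal{I}_0$, then $|y|$ increases in the past and stays $\geq1/2$.

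These finite time properties persist, with slightly weaker constants, for nearby starting points and small $\sigma$. It remains to choose $\alpha=1$ near $\mathcal{I}_0$, with support in a small neighborhood of $\mathcal{I}_0$, and then $s_0$ small. \hfill$\blacksquare$\medskip

A point with $p^\sigma=0$, $|y|=3$ and $y\cdot\eta<0$ belongs to $\mathcal{I}_{2\sigma}$ when it is viewed at the scale $2\sigma$. So (b) can be iterated. Let $\Omega_\sigma$ be the image of $\supp\alpha$ under $(y,\eta)\mapsto(\sigma y,\sigma^{k/2}\eta)$.

\begin{lemma}\label{noreturn}
There is $s_1\in\,]0,s_0/16]$ such that, for $0<\sigma\leq s_1$, the backward trajectory of every point of $\mathcal{C}\cap\Omega_\sigma$ leaves $\mathcal{C}$.
\end{lemma}
\textit{Proof.} Otherwise there are $\sigma_l\to0$ and points $z_l\in\Omega_{\sigma_l}$ whose backward trajectories stay in $\mathcal{C}$. Iterating Lemma \ref{annulus}(b), we find on each of them an earlier point $z_l'$ with $|x|\geq cs_0$. As $z_l$ tends to the fixed point, the time from $z_l'$ to $z_l$ tends to infinity. A limit point of $(z_l')$ therefore has a complete trajectory in $\mathcal{C}$ and is not the origin. This contradicts Lemma \ref{trapped}. \hfill$\blacksquare$\medskip

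We fix $\alpha$, $s_0$ and $s_1$ valid for both operators (\ref{two}). We take $s_0$ so small that $\mathcal{P}=-h^2\Delta+U$ on $|x|\leq8s_0$.

\section{Dyadic estimates and reciprocity.}
Let $\mathcal{H}$ be the operator $\varepsilon^{-k}\mathcal{P}$ written in the variable $y=x/\varepsilon$. It equals $-\Delta+U_\varepsilon$ on $|y|\leq8s_0/\varepsilon$, and for the model it is $H_{1/\varepsilon}$. Fix $\Lambda>0$. We study the solutions, in the domain of $\mathcal{H}$, of
\begin{equation}\label{eq}
(\mathcal{H}-\mu)u=f,\qquad|\mu|\leq\Lambda,\qquad f\in L^2(B_\rho),
\end{equation}
and we put $\mathcal{N}(u)=\|u\|_{L^2(B_\rho)}+\|f\|$.

Let $J$ be the largest integer with $\varepsilon2^J\leq s_1$. For $j\leq J$ the function $u_j(y)=u(2^jy)$ satisfies, on $|y|\leq8$,
\begin{equation}\label{eqj}
\big(-h_j^2\Delta+U_{\varepsilon2^j}-2^{-jk}\mu\big)u_j=2^{-jk}f(2^j\cdot),\qquad h_j=2^{-j\frac{k+2}{2}}.
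\end{equation}
Note that $2^{-jk}\leq h_j$. Choose $\psi\in C_0^\infty(\{1/4<|y|<4\})$ equal to 1 on $\{1/3\leq|y|\leq3\}$. The size of the incoming part and the total size at the scale $2^j$ are
\begin{equation*}
a_j=\|\alpha(y,h_jD)\psi u_j\|,\qquad b_j=\|u_j\|_{L^2(1/2\leq|y|\leq2)}.
\end{equation*}

\begin{proposition}\label{outgoing}
There are $M$ and $\rho_0$ such that, for $\rho\geq\rho_0$ and small $h$, the solutions of (\ref{eq}) satisfy, for every $N$,
\begin{equation*}
b_j\leq C2^{jM}\mathcal{N}(u)\quad(0\leq j\leq J+2),\qquad a_j\leq C_N2^{-jN}\mathcal{N}(u)\quad(2\leq j\leq J).
\end{equation*}
The constants do not depend on $h$, $\mu$ or $u$. If $\mathcal{N}(u)=0$, then $u=0$.
\end{proposition}
\textit{Proof.} In this proof only the constants written $C_\rho$, and the threshold for $h$, depend on $\rho$.\medskip\\
\textit{a) Intermediate scales.} In the variable of $u_j$, the operator which defines $a_{j+1}$ has the symbol $\alpha(y/2,2^{-k/2}\eta)$. It is elliptic at the characteristic points of (\ref{eqj}) with $|y|=3$ and $y\cdot\eta<0$. The sphere $|y|=1/3$ lies inside the annulus which defines $b_{j-1}$. We apply (\ref{PS}) to (\ref{eqj}), with Lemma \ref{annulus}(b) for $a_j$ and Lemma \ref{annulus}(a) for $b_j$. For $2\leq j<J$ we obtain
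\begin{align}
a_j&\leq C_0\,a_{j+1}+C_N2^{-jN}\tilde b_j+F_j,\label{reca}\\
b_j&\leq C_0\,(a_{j+1}+b_{j-1})+C_N2^{-jN}\tilde b_j+F_j.\label{recb}
\end{align}
Here $\tilde b_j=b_{j-2}+b_j+b_{j+2}$ and $C_0\geq1$ is independent of $N$. The source term satisfies $F_j\leq C\|f\|$, and $F_j=0$ if $2^j>8\rho$.\medskip\\
\textit{b) The macroscopic scale.} The function $\tilde u(x)=u(x/\varepsilon)$ solves $(\mathcal{P}-\varepsilon^k\mu)\tilde u=\varepsilon^kf(\cdot/\varepsilon)$. The number $\sigma=\varepsilon2^J$ lies in $[s_1/2,s_1]$, and the operator which defines $a_J$ is microlocalized in $\Omega_\sigma$. By Lemma \ref{noreturn}, the backward trajectories from $\mathcal{C}\cap\Omega_\sigma$ reach $\{q\neq0\}$. On the way they avoid $x=0$, because $\mathcal{C}\cap\{x=0\}$ is the fixed point. By compactness we can apply (\ref{PS}) with $B=0$ and with $\chi=0$ near the origin. For small $h$ the source does not meet $\supp\chi$, so
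\begin{equation}\label{top}
a_J\leq C_Nh^N\|\tilde u\|.
\end{equation}
By Lemma \ref{trapped}, every backward trajectory from $\mathcal{C}$ reaches $\{q\neq0\}$ or $\{|x|<s_1/4\}$. We apply (\ref{PS}), use the ellipticity of $\mathcal{P}$ for large $|x|$, and absorb the remainders. As $h^{-1}\varepsilon^k\leq1$, this gives
\begin{equation}\label{global}
\|\tilde u\|\leq C\|\tilde u\|_{L^2(|x|\leq s_1/4)}+C\|f\|.
\end{equation}
\textit{c) Summation.} Choose $M\geq1$ with $C_02^{-M}\leq1/4$, and set
\begin{equation*}
\mathcal{B}=\|f\|+\|u\|_{L^2(B_1)}+\max_{0\leq j<J}2^{-jM}b_j .
\end{equation*}
By (\ref{global}) we have $\|\tilde u\|\leq C2^{JM}\mathcal{B}$. Hence $b_j\leq C2^{jM}\mathcal{B}$ for all $0\leq j\leq J+2$. Since $h\asymp2^{-J(k+2)/2}$, (\ref{top}) gives $a_J\leq C_N2^{-JN}\mathcal{B}$ for every $N$. We iterate (\ref{reca}) downwards from $J$, with an exponent large compared with $M+\log_2C_0$. For every $N$ this yields
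\begin{equation}\label{asmall}
a_j\leq C_N2^{-jN}\mathcal{B}+C_\rho\|f\|\,\mathbf{1}_{\{2^j\leq8\rho\}} .
\end{equation}
Inserting (\ref{asmall}) in (\ref{recb}), we get for $2\leq j<J$
\begin{equation*}
2^{-jM}b_j\leq\big(\tfrac14+C_12^{-j}\big)\mathcal{B}+C_\rho\|f\|.
\end{equation*}
Choose $j_0\geq2$ with $C_12^{-j_0}\leq1/4$ and put $\rho_0=2^{j_0}$. For $j<j_0$ we have $b_j\leq\|u\|_{L^2(B_\rho)}$. Therefore $\mathcal{B}\leq\frac12\mathcal{B}+C_\rho\mathcal{N}(u)$, and so $\mathcal{B}\leq2C_\rho\mathcal{N}(u)$. The two estimates follow. The last assertion follows from $\|\tilde u\|\leq C2^{JM}\mathcal{B}$. \hfill$\blacksquare$\medskip

We now take $\rho\geq\rho_0$ for both operators (\ref{two}). Let $u$ solve (\ref{eq}) for $\mathcal{P}=P_\theta-E_c$. Let $v$ solve (\ref{eq}) for the model, with the same $h$ and $\mu$ and with a source $g\in L^2(B_\rho)$. Complex conjugation reverses the momentum, so $\bar v$ is incoming while $u$ is outgoing. This is the content of the next lemma.

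\begin{lemma}\label{orthogonal}
Let $\varphi$ range over a bounded set of smooth functions supported in $\{2/3\leq|y|\leq3/2\}$. For $|\beta|\leq1$, $8\rho<2^j\leq2^J$ and every $N$,
\begin{equation*}
\Big|\int\varphi\,v_j\,(h_jD)^\beta u_j\,dy\Big|\leq C_N2^{-jN}\mathcal{N}(u)\mathcal{N}(v).
\end{equation*}
\end{lemma}
\textit{Proof.} Take $\alpha'\in C_0^\infty$ equal to 1 near $\mathcal{I}_0$ and supported in the interior of $\{\alpha=1\}$. Put $A'=\alpha'(y,h_jD)\psi$ and $G=\varphi\,(h_jD)^\beta$. The integral equals
\begin{equation*}
\langle GA'u_j,\bar v_j\rangle+\langle u_j,(1-A')^*G^*\bar v_j\rangle .
\end{equation*}
By the elliptic estimate, $\|GA'u_j\|\leq Ca_j(u)+C_Nh_j^N\tilde b_j(u)$.

The function $\bar v_j$ solves $(-h_j^2\Delta+W-2^{-jk}\bar\mu)\bar v_j=0$ on $1/8<|y|<8$, and $\|\alpha(y,-h_jD)\psi\bar v_j\|=a_j(v)$. The operator $(1-A')^*G^*$ is microlocalized over $\supp\varphi$ and away from $\mathcal{I}_0$. So at each point of its wave front set, either the equation is elliptic, or $y\cdot\eta>0$ and then $\alpha(y,-\eta)=1$. The elliptic estimate gives
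\begin{equation*}
\|(1-A')^*G^*\bar v_j\|\leq Ca_j(v)+C_Nh_j^N\tilde b_j(v).
\end{equation*}
Both $GA'u_j$ and $(1-A')^*G^*\bar v_j$ are supported in $1/4\leq|y|\leq4$. Proposition \ref{outgoing} concludes the proof. \hfill$\blacksquare$

\begin{proposition}\label{reciprocity}
With these notations,
\begin{equation*}
\Big|\int(fv-ug)\,dy\Big|\leq C\varepsilon\,\mathcal{N}(u)\mathcal{N}(v).
\end{equation*}
\end{proposition}
\textit{Proof.} Take $\chi\in C_0^\infty(B_{3/2})$ with $\chi=1$ on $B_{4/3}$, and put $\chi_j=\chi(2^{-j}\cdot)$ for $j\geq1$. Both operators are undeformed on $\supp\chi_J$, so Green's formula gives
\begin{equation*}
\int(fv-ug)=\int\chi_J\,(U_\varepsilon-W)\,uv+\int v\,[\Delta,\chi_J]u .
\end{equation*}
After rescaling by $2^J\asymp\varepsilon^{-1}$, Lemma \ref{orthogonal} shows that the last integral is $\mathcal{O}(\varepsilon^\infty)\mathcal{N}(u)\mathcal{N}(v)$.

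Let $j_1$ be the least integer with $2^{j_1}>8\rho$, and write $\chi_J=\chi_{j_1}+\sum_{j_1<j\leq J}(\chi_j-\chi_{j-1})$. On $\supp\chi_{j_1}$ we have $U_\varepsilon-W=\mathcal{O}(\varepsilon)$, so Proposition \ref{outgoing} gives the required bound for this part. For $j>j_1$,
\begin{equation*}
\int(\chi_j-\chi_{j-1})(U_\varepsilon-W)\,uv=\varepsilon\,2^{j(k+1+n)}\int\varphi_j\,u_jv_j,
\end{equation*}
where $\varphi_j(y)=(\chi(y)-\chi(2y))\,\sigma^{-1}(U_\sigma-W)(y)$ and $\sigma=\varepsilon2^j$. These functions form a bounded family as in Lemma \ref{orthogonal}. The sum over $j$ is therefore $\mathcal{O}(\varepsilon)\mathcal{N}(u)\mathcal{N}(v)$. \hfill$\blacksquare$

\section{Proof of the main results.}
\textbf{Location of the resonances.} Let $\mathcal{H}$ be the operator attached to $P_\theta-E_c$. Its eigenvalues $\mu$ correspond to the resonances $E_c+\varepsilon^k\mu$. We use Section 5 with $\Lambda+1$ in place of $\Lambda$, and fix $\mu_0$ with $|\mu_0|\leq\Lambda$.

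Let $e_1,\dots,e_l$ be a basis of $\ker(H_R-\mu_0)$, with $l=0$ if $\mu_0\notin\Res(W)$. Their restrictions to $B_\rho$ do not depend on the large number $R$, by Lemma \ref{model}. They are linearly independent, by Proposition \ref{outgoing}. Choose $g_i\in L^2(B_\rho)$ with $\int g_ie_j=\delta_{ij}$, and put
\begin{equation*}
Ku=\sum_{i=1}^lg_i\int g_iu .
\end{equation*}
The operator $H_R+K-\mu_0$ is invertible. Indeed, if it kills $u$, the bilinear pairing with $e_j$ gives $\int g_ju=0$ for all $j$. Then $Ku=0$ and $u\in\ker(H_R-\mu_0)$, so $u=0$.

Let $D$ be a small closed disc centered at $\mu_0$, containing no other point of $\Res(W)$, on which $H_R+K-\mu$ is invertible. By Lemma \ref{model}, the operator
\begin{equation*}
T(\mu)=\mathbf{1}_{B_\rho}(H_R+K-\mu)^{-1}\mathbf{1}_{B_\rho}
\end{equation*}
is independent of $R$, bounded on $D$, and symmetric for the bilinear form.

Suppose that $(\mathcal{H}+K-\mu)u=f$ with $f\in L^2(B_\rho)$ and $\mu\in D$. For $g\in L^2(B_\rho)$ put $v=(H_{1/\varepsilon}+K-\mu)^{-1}g$. We apply Proposition \ref{reciprocity} with the sources $f-Ku$ and $g-Kv$. The terms containing $K$ cancel, and $\int fv=\int g\,T(\mu)f$. Thus
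\begin{equation*}
\Big|\int g\,(T(\mu)f-u)\Big|\leq C\varepsilon\|g\|\big(\|u\|_{L^2(B_\rho)}+\|f\|\big).
\end{equation*}
As $g$ is arbitrary, for small $h$ this gives
\begin{equation}\label{convergence}
\|u-T(\mu)f\|_{L^2(B_\rho)}\leq C\varepsilon\|f\| .
\end{equation}
If $f=0$, then $u=0$ on $B_\rho$, and so $u=0$ by Proposition \ref{outgoing}. Hence the operator $\mathcal{H}+K-\mu$, which is Fredholm of index 0, is invertible for $\mu\in D$. By (\ref{convergence}) its truncated inverse is $T_\varepsilon(\mu)=T(\mu)+\mathcal{O}(\varepsilon)$.

By the Weinstein--Aronszajn formula \cite[Ch. IV, \S6]{Ka}, the eigenvalues of $\mathcal{H}$ and of $H_R$ in $D$ are, with multiplicities, the zeros of
\begin{equation*}
d_\varepsilon(\mu)=\det\Big(\delta_{ij}-\int g_i\,T_\varepsilon(\mu)g_j\Big)\quad\text{and}\quad d(\mu)=\det\Big(\delta_{ij}-\int g_i\,T(\mu)g_j\Big)
\end{equation*}
respectively. These functions are holomorphic and $d_\varepsilon=d+\mathcal{O}(\varepsilon)$. If $l=0$ there are no zeros. Otherwise $d$ vanishes in $D$ only at $\mu_0$, to the order $m=m(\mu_0)$. By Rouch\'e's theorem $d_\varepsilon$ has exactly $m$ zeros in $D$, all within $\mathcal{O}(\varepsilon^{1/m})$ of $\mu_0$. Covering $\{|\mu|\leq\Lambda\}$ by finitely many such discs proves Theorem \ref{main1}. \hfill$\blacksquare$\medskip\\
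\textbf{A trace formula for the model.} Part (1) of Theorem \ref{main2} is contained in Lemma \ref{model}. Fix an integer $m>\kappa$ and $R\in\,]0,1]$, and put $\tau=\varepsilon^{-k}$, so that $h^{-n}=\tau^\kappa$. By Lemma \ref{symbol} and the calculus of \cite[Ch. 8 and 9]{DS}, the operator $((-h^2\Delta+W)|_{\Gamma_R}-i)^{-m}$ is of trace class for small $h$. Its trace is $(2\pi h)^{-n}(I_R+\mathcal{O}(h))$, where
\begin{equation*}
I_R=\int(p_R(x,\xi)-i)^{-m}\,dxd\xi .
\end{equation*}
Its non-zero eigenvalues are the $(\mu/\tau-i)^{-m}$ with $\mu\in\Res(W)$. Lidskii's theorem therefore gives
\begin{equation}\label{trace}
\lim_{\tau\to\infty}\tau^{m-\kappa}\sum_{\mu\in\Res(W)}(\mu-i\tau)^{-m}=(2\pi)^{-n}I_R .
\end{equation}
In particular $I_R$ does not depend on $R$. We let $R\to0$, by dominated convergence. The limit of $p_R$ is $e^{ik\theta}q_0$, where
\begin{equation*}
q_0=e^{-i(k+2)\theta}\zeta\cdot\zeta+W(z(x)),\qquad z(x)=x-i\delta w(x),\qquad\zeta={}^tz'(x)^{-1}\xi .
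\end{equation*}
We have $\im q_0\leq-c(|\xi|^2+|x|^k)$ and $q_0(t^{1/k}x,t^{1/2}\xi)=tq_0(x,\xi)$. With $\lambda=ie^{-ik\theta}$, write
\begin{equation*}
(q_0-\lambda)^{-m}=\frac{i^m}{(m-1)!}\int_0^\infty t^{m-1}e^{-it(q_0-\lambda)}dt .
\end{equation*}
By homogeneity $\int e^{-itq_0}dxd\xi=t^{-\kappa}\int e^{-iq_0}dxd\xi$, and the integral in $t$ is $\Gamma(m-\kappa)(-i\lambda)^{\kappa-m}\neq0$. The Gaussian integral in $\xi$ is a non-zero constant times $\det z'(x)$. Hence
\begin{equation}\label{coefficient}
I_R=c_0\int_{z(\R^n)}e^{-iW(z)}dz,\qquad c_0\neq0 .
\end{equation}

Along the homotopy $x-it\delta w(x)$, $0\leq t\leq1$, we have $\im W\leq0$ and $z\cdot z=|x|^2(1+\mathcal{O}(\delta))$. We insert the factor $e^{-sz\cdot z}$ in (\ref{coefficient}), move the contour to $\R^n$ by Stokes' formula, and let $s\to0$. This shows that the limit (\ref{fresnel}) exists and that $I_R=c_0\mathcal{F}(W)$. The same argument applies to the factor $e^{-s(z\cdot z)^{k/2}}$, which is holomorphic near the homotopy away from the origin. In polar coordinates it gives
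\begin{equation}\label{sphere}
\mathcal{F}(W)=\frac1k\,\Gamma\Big(\frac nk\Big)\lim_{s\to0^+}\int_{\mathbb{S}^{n-1}}(s+iW(\omega))^{-n/k}d\omega .
\end{equation}
\textbf{The lower bound.} Assume $\mathcal{F}(W)\neq0$. Since $\im\mu\leq0$ on $\Res(W)$, we have $|\mu-i\tau|\geq\max(|\mu|,\tau)$. By (\ref{trace}) and part (1), for $A\geq1$ and large $\tau$,
\begin{equation*}
c\,\tau^{\kappa-m}\leq\sum_{\mu\in\Res(W)}|\mu-i\tau|^{-m}\leq\tau^{-m}N_W(A\tau)+C(A\tau)^{\kappa-m},
\end{equation*}
with $c>0$ and $C$ independent of $A$. For a large fixed $A$ this gives $N_W(A\tau)\geq\frac c2\tau^\kappa$, which is part (2).\medskip\\
\textbf{Non-vanishing of the coefficient.} We use (\ref{sphere}).\\
\textit{(1) $W$ has a constant sign.} By $(H_2)$ it does not vanish on the sphere, and the limit is $e^{\mp i\pi n/2k}\int|W|^{-n/k}d\omega\neq0$.\\
\textit{(2) $k>n$.} The real part of the integrand is at least $\cos(\pi n/2k)\,|s+iW|^{-n/k}$, which is bounded below by a positive constant.\\
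\textit{(3) $k=n$ and $W$ vanishes somewhere on the sphere.} The real part of the integrand is $s/(s^2+W^2)$. The zeros of $W$ on the sphere are regular, so $\{|W|\leq s\}$ has measure at least $cs$. The real part of the integral is then at least $c/2$.

Finally, by (\ref{fresnel}), $\mathcal{F}$ is multiplicative for sums of forms in separate variables. This proves part (3) of Theorem \ref{main2}. The corollary follows from Theorems \ref{main1} and \ref{main2}. \hfill$\blacksquare$

\end{document}
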